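# Extending the provable lifetime of 3D black hole evolutions from logarithmic to polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study free evolutions of a single black hole with the hyperbolic systems of Kidder, Scheel, and Teukolsky. An exponentially growing unphysical mode limits such an evolution to a time of order $\ln(1/\epsilon)$, where $\epsilon$ is the initial error. We remove this limit by taking the gauge and constraint speeds below the speed of light, and by using a slicing whose normal observers fall inward faster than those speeds. For any subextremal Kerr black hole, every small compactly supported perturbation then yields a solution of the nonlinear evolution equations that stays close to Kerr until $t=\epsilon^{-p}$, with $p>0$. The data need not satisfy the constraints or have any symmetry, and the gauge functions are fixed in advance. The constraints hold exactly after a time independent of $\epsilon$.

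## I. Introduction

A free evolution of Einstein's equations starts from data that violate the constraints slightly, and it is useful only while this error remains small. The lifetime of the evolution therefore depends on the unphysical solutions of the chosen equations. If one of them grows like $e^{t/\tau_0}$, an error of size $\epsilon$ gives a lifetime of about $\tau_0\ln(1/\epsilon)$. The standard energy estimate for a symmetric hyperbolic system likewise guarantees only a logarithmic lifetime.

Kidder, Scheel, and Teukolsky (KST) [1] introduced a twelve-parameter family of evolution systems. Their best runs reached $600M$–$1300M$, and were apparently ended by a constraint-violating mode growing from roundoff. Estimates of the growth rate [2] led to better parameters and to runs of about $8000M$ [3]. Later codes adopted constraint damping [4,5] in generalized harmonic form [6,7]. These codes work very well, but the analysis behind them is linear and covers flat space or short wavelengths.

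Rigorous results on black holes are more recent. Damping has been proved for the linear constraint propagation equation on Kerr–de Sitter [8,9] and on subextremal Kerr [10]. The nonlinear stability of Kerr was proved for small spin in [11,12], and for all subextremal spins by Hintz [13] and Szeftel [14]. These stability theorems concern data that satisfy the constraints, and their gauges are determined from the late-time behavior of the solution. They do not give the lifetime of an evolution system specified in advance. To our knowledge, no bound better than logarithmic has been proved for such a system with unconstrained data near an asymptotically flat black hole.

We obtain a polynomial bound within the original KST family, with no damping terms. There are three ingredients:

1. Symmetric hyperbolic KST systems with subluminal gauge and constraint speeds. On a suitable slicing of Kerr they carry every compactly supported constraint violation into the hole in finite time.
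2. The stability theorem of [11,14], which we apply to the exact vacuum solution that remains.
3. A nonlinear estimate for the transformation from the gauge of that theorem to the prescribed KST gauge. Since all gauge characteristics point inward, the transformation grows at most polynomially.

Transport of constraint violations toward a horizon is also the mechanism behind [8–10]. Subluminal constraint cones were used by Brown et al. [15] to confine violations to the black hole interior, and Kovács and Reall [16] used separate cones for the gauge, constraint and physical modes to obtain well-posedness. Our contribution is the nonlinear lifetime bound, Theorem 1.

Section II describes the systems and their constraints. Section III states and proves the theorem, and Sec. IV discusses its limitations. The appendices contain the symmetrizer and a change of coordinates.

## II. Parameterized Hyperbolic System

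### A. Evolution equations

We use the notation of [1], in vacuum. The evolved fields are $u=(g_{ij},K_{ij},d_{kij})$, and $\hat\partial_0=\partial_t-\pounds_\beta$. The lapse is $N=e^Qg^\sigma$, where $g=\det g_{ij}$. The functions $Q$ and $\beta^i$ are prescribed. The metric obeys $\hat\partial_0g_{ij}=-2NK_{ij}$.

The equations for $K_{ij}$ and $d_{kij}$ come from the ADM equations by replacing $\partial_kg_{ij}$ with $d_{kij}$ and adding multiples of the constraints, with constant coefficients $\gamma,\zeta,\eta,\chi$. To write their principal parts, let $Y_{kij}$ be symmetric in $ij$, with traces $Y^{(1)}_k=g^{ab}Y_{kab}$ and $Y^{(2)}_k=g^{ab}Y_{abk}$. Define

$$
\begin{aligned}
I(z)_{kij}&=\eta\,g_{k(i}z_{j)}+\chi\,g_{ij}z_k,\\
(AY)_{kij}&=Y_{kij}-(1+\zeta)Y_{(ij)k}-(1-\zeta)g_{k(i}Y^{(2)}_{j)}\\
&\quad+(1+2\sigma)g_{k(i}Y^{(1)}_{j)}-\gamma g_{ij}\big(Y^{(2)}_k-Y^{(1)}_k\big),\\
BY&=Y-\tfrac12 I\big(Y^{(2)}-Y^{(1)}\big).
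\end{aligned}\tag{2.1}
$$

With $\simeq$ denoting equality of principal parts,

$$
\hat\partial_0K_{ij}\simeq-\tfrac12N\,\partial^k(Ad)_{kij},\qquad
\hat\partial_0d_{kij}\simeq-2N\,(B\,\partial K)_{kij}.\tag{2.2}
$$

The characteristic speeds relative to the normal are $0,\pm1,\pm c_1,\pm c_2,\pm c_3$, where [1]

$$
\begin{aligned}
c_1^2&=2\sigma,\\
c_2^2&=\tfrac18(\eta-4\eta\sigma-2\chi-12\sigma\chi-3\eta\zeta),\\
c_3^2&=\tfrac12(2+4\gamma-\eta-2\gamma\eta+2\chi+4\gamma\chi-\eta\zeta).
\end{aligned}\tag{2.3}
$$

The other seven KST parameters redefine the variables. They preserve symmetric hyperbolicity [2], and change the equations only by terms linear in

$$C_{kij}=d_{kij}-\partial_kg_{ij}.$$

Such terms are allowed throughout, so these seven parameters are arbitrary.

### B. Subluminal systems

We consider any symmetric hyperbolic KST system with

$$c_1,c_2,c_3>0,\qquad c\equiv\max c_i<\tfrac{15}{16}.\tag{2.4}$$

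For a Schwarzschild hole, $c<1$ suffices in place of $c<15/16$.

Such systems exist. Appendix A shows that the family

$$
\zeta=-1,\quad\gamma=-\tfrac23,\quad\eta=\tfrac37(1+6\sigma),\quad\chi=-\tfrac13\eta\tag{2.5}
$$

is symmetric hyperbolic for $\sigma>3/10$. Its speeds are $c_1^2=c_3^2=2\sigma$ and $c_2^2=(1+6\sigma)/4$. At $\sigma=1/2$ it meets the generalized Einstein–Christoffel family evolved in [1]. The choice

$$\{\sigma,\gamma,\zeta,\eta,\chi\}=\{\tfrac13,-\tfrac23,-1,\tfrac97,-\tfrac37\}\tag{2.6}$$

has $c=\sqrt3/2$ and satisfies (2.4).

### C. Evolution of the constraints

We need a local energy estimate for the constraints. A symmetrizer for a restricted parameter range was given in [17]. The variables below work whenever $c_2,c_3>0$.

Let $\mathcal H$ and $\mathcal M_i$ be the Hamiltonian and momentum constraints computed from $g_{ij}$ and $K_{ij}$ alone, using the true derivatives of the metric. Set

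$$V=(\mathcal H,\mathcal M_i,C_{kij},\partial_lC_{kij}).$$

In this subsection $O(C)$ and $O(V)$ denote expressions linear and homogeneous in these quantities, with smooth coefficients depending on the solution. Substituting $d=\partial g+C$ in the full nonlinear equations gives

$$
\begin{aligned}
\hat\partial_0K_{ij}&=(\text{ADM})_{ij}+NS_{ij},\\
S_{ij}&=\gamma g_{ij}\mathcal H-\tfrac12\partial^k(AC)_{kij}+O(C),\\
\hat\partial_0C_{kij}&=N\,I(\mathcal M)_{kij}+O(C).
\end{aligned}\tag{2.7}
$$

With $S=g^{ij}S_{ij}$, the contracted Bianchi identities [18] then read

$$
\begin{aligned}
\hat\partial_0\mathcal H&=-N\partial^i\mathcal M_i+O(V),\\
\hat\partial_0\mathcal M_i&=N\partial^j\big[S_{ij}-g_{ij}(S+\mathcal H)\big]+O(V).
\end{aligned}\tag{2.8}
$$

Since $c_2>0$, the parameters $\eta$ and $\chi$ do not both vanish, so $I$ is injective. Write $C=I(z)+C'$ with $C'$ orthogonal to the range of $I$, and put $\mathcal H'=\mathcal H+\partial^kz_k$. Then

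$$
\hat\partial_0z_i=N\mathcal M_i+O(C),\qquad
\hat\partial_0\big(\mathcal H',\,\partial C',\,C\big)=O(V).\tag{2.9}
$$

The traces of $I(z)$ are $(\eta+3\chi)z$ and $(2\eta+\chi)z$. Inserting them in (2.1) and using (2.3), we find

$$(A\,I(z))_{kij}=-4c_2^2\,g_{k(i}z_{j)}+(c_3^2-1-2\gamma)\,g_{ij}z_k.$$

The bracket in (2.8) is therefore

$$2c_2^2\,\partial_{(i}z_{j)}+(c_3^2-2c_2^2)\,g_{ij}\partial^kz_k+T_{ij}+O(C),$$

where $T_{ij}$ is linear in $\mathcal H'$ and $\partial C'$.

We may add to the bracket any multiple of $\partial_iz_j-g_{ij}\partial^kz_k$, because its divergence is $O(V)$. Accordingly, for a tensor $D_{ji}$ with trace $D$, define

$$E(D)_{ji}=2c_2^2D_{(ij)}+(c_3^2-2c_2^2)g_{ij}D-\lambda\,(D_{ij}-g_{ij}D).$$

On symmetric trace-free, antisymmetric and pure trace tensors, $E$ has the respective eigenvalues

$$2c_2^2-\lambda,\qquad\lambda,\qquad3c_3^2-4c_2^2+2\lambda.$$

All three are positive for $\lambda$ slightly below $2c_2^2$. With $F_{ji}=E(\partial z)_{ji}+T_{ij}$, we obtain

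$$
\hat\partial_0\mathcal M_i=N\partial^jF_{ji}+O(V),\qquad
\hat\partial_0F_{ji}=N\,E(\partial\mathcal M)_{ji}+O(V).
$$

The energy density

$$\mathcal E=|\mathcal M|^2+F\cdot E^{-1}F+\mathcal H'^2+|\partial C'|^2+|C|^2$$

is comparable to $|V|^2$ and obeys

$$\hat\partial_0\mathcal E=2N\partial^j(\mathcal M^iF_{ji})+O(|V|^2).\tag{2.10}$$

For a unit covector $\xi$ we have $(\xi\otimes\mathcal M)\cdot E(\xi\otimes\mathcal M)=c_2^2|\mathcal M_\perp|^2+c_3^2|\mathcal M_\parallel|^2$. The Cauchy–Schwarz inequality gives

$$2|\xi^j\mathcal M^iF_{ji}|\le c\,\mathcal E.\tag{2.11}$$

Thus constraint violations of any size move no faster than $c$ relative to the normal. Where $V=0$, the spacetime metric solves the vacuum equations.

## III. Lifetime Results

### A. Slicing and main theorem

Let $\psi^0_{ab}$ be the Kerr metric with $|a|<M$, in ingoing Kerr coordinates $(v,r,\theta,\phi)$. Write

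$$\Delta=r^2-2Mr+a^2,\quad\rho^2=r^2+a^2\cos^2\theta,\quad\Sigma^2=(r^2+a^2)^2-a^2\Delta\sin^2\theta,$$

and let $r_+$ be the horizon radius. We work in $r\ge M$, with Cartesian coordinates $x^i$ built from $(r,\theta,\phi)$ in the flat manner. The time coordinate is

$$t=v-h(r),\qquad h'=\mu+\frac{a^2}{r^2+a^2},\tag{3.1}$$

where $0<\mu\le\frac12$ and $\mu<\frac{15}{16}-c$. For $a=0$ the last condition is replaced by $\mu<1-c$. For the system (2.6) one can take $\mu=1/16$.

Because $h'\le1$ and $\Delta\le r^2+a^2$,

$$\rho^2(\psi^0)^{tt}=a^2\sin^2\theta-2h'(r^2+a^2)+h'^2\Delta\le-\mu(r^2+a^2).$$

The slices are therefore spacelike, with lapse bounded above and below. The components of $\psi^0$ and its inverse are smooth functions of $1/r$ and the angles, so

$$|\partial^\alpha\psi^0|\le C_\alpha r^{-|\alpha|}.\tag{3.2}$$

Let $n$ be the future unit normal, $X=Nn$, and $|Dr|$ the length of the spatial gradient of $r$. Put $\Lambda=r^2+a^2-h'\Delta$. From $\rho^2(\psi^0)^{tr}=\Lambda$, $\rho^2(\psi^0)^{rr}=\Delta$ and the identity $\Lambda^2-\Delta\rho^2(\psi^0)^{tt}=\Sigma^2$, we get

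$$-X(r)=N^2\Lambda/\rho^2,\qquad N|Dr|=N^2\Sigma/\rho^2.$$

Where $\Delta<0$, the identity gives $\Lambda>\Sigma$. Where $\Delta\ge0$, we have $\Sigma\le r^2+a^2$ and

$$a^2\Delta\le a^2(r-|a|)^2\le\tfrac1{16}(r^2+a^2)^2.$$

Hence $\Lambda/\Sigma\ge\frac{15}{16}-\mu$, or $\Lambda/\Sigma\ge1-\mu$ when $a=0$. It follows that there is a constant $\kappa>0$ with

$$-X(r)-c\,N|Dr|\ge2\kappa\qquad(r\ge M).\tag{3.3}$$

Every signal moving no faster than $c$ relative to the normal thus travels toward the hole.

We fix $Q$ and $\beta^i$ to their Kerr values in these coordinates, and call the resulting stationary solution $u^0$. We excise at a radius $r_e\in(r_*,r_+)$, where $r_*\in(M,r_+)$ depends only on $M$ and $a$ and is given by Theorem 2 below. The excision surface is spacelike and needs no boundary condition. There is no outer boundary.

**Theorem 1.** *For any symmetric hyperbolic KST system satisfying (2.4), with the gauge just described, there is a number $\nu>0$ with the following property. Put $p=1/(8\nu)$. For every $R>r_+$ there are constants $s,C,t_1,\epsilon_0$ such that, if the smooth initial data equal $u^0$ for $r\ge R$ and*

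$$\epsilon\equiv\|u(0)-u^0\|_{H^s(r\ge r_e)}\le\epsilon_0,$$

*then:*

1. *The solution of the nonlinear evolution equations exists and is smooth for $0\le t\le\epsilon^{-p}$.*
2. *On that interval, $\|u(t)-u^0\|_{C^1}\le C\sqrt\epsilon\,(1+t)^\nu\le\epsilon^{1/3}$.*
3. *All constraints vanish identically for $t_1\le t\le\epsilon^{-p}$.*

Below, $C$ denotes constants independent of $\epsilon$ and of the length of the time interval. We use the standard theory of quasilinear symmetric hyperbolic systems [19]: local existence, uniqueness, finite propagation speed, stability over a fixed time, and continuation while the solution stays $C^1$-close to $u^0$. These results apply with an outflow boundary.

### B. Removal of the constraint violation

Extend the perturbation to $r\ge M$, with norm at most $C\epsilon$. Since the excision surface is an outflow boundary, this does not affect the solution in $r\ge r_e$.

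For any fixed $t_2$ and small $\epsilon$, the solution exists up to $t_2$ and is within $C\epsilon$ of $u^0$ in $H^s$. It equals $u^0$ outside the causal future of $\{t=0,\ r\le R\}$. Inequality (3.3) then holds for the perturbed solution, with $\kappa$ on the right side.

Integrate (2.10) over the region $r\ge\max(M,R-\kappa t)$. By (2.11) and (3.3), energy can only leave through the inner boundary of this region. The energy is zero initially, and Gronwall's inequality keeps it zero. Therefore

$$V=0\quad\text{on the whole slice for }\ t_1\le t\le t_2,\qquad t_1\equiv R/\kappa.\tag{3.4}$$

### C. The vacuum spacetime

Let $r^*$ be the tortoise coordinate, $dr^*/dr=(r^2+a^2)/\Delta$. For a large radius $r_0$, define

$$
w=\begin{cases}v-v_0,&r\le r_0,\\ v-v_0-2\,[r^*(r)-r^*(r_0)],&r\ge r_0,\end{cases}
\qquad v_0=t_1+2+h(r_0).
$$

Thus $w$ is advanced time inside $r_0$ and retarded time outside. On $w\ge0$ we have $t\ge t_1+2$ and $r\le r_0+t$.

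The function $v-2r^*-a^2/r$ has a causal gradient for $r>r_+$, so it is bounded below on the causal future of the initial perturbation. Its supremum over $\{w\le10,\ r\ge r_0/2\}$ tends to $-\infty$ as $r_0\to\infty$. For large $r_0$, the perturbation therefore never reaches that set.

Fix such an $r_0$, and choose $t_2$ larger than every value of $t$ on $\{w\le10,\ r\le r_0\}$. Section III B then provides a vacuum metric $\psi$ on

$$\mathcal K=\{t\ge t_1+1,\ w\le10,\ r\ge M\}.$$

It equals $\psi^0$ for $r\ge r_0/2$, and is $O(\epsilon)$-close to $\psi^0$ elsewhere. The region $\mathcal K$ lies in the maximal development [20] of the slice $t=t_1+1$. Far from the hole the metric is exactly Kerr, so this slice can be bent to an asymptotically flat one.

We use the stability of Kerr in the following form. Here $C^k$ norms refer to components and derivatives in the coordinates $(t,x^i)$.

**Theorem 2** (Klainerman–Szeftel [11], with [12], for $|a|\ll M$; Szeftel [14] for $|a|<M$). *There is $r_*\in(M,r_+)$ such that the following holds for every $k$ and every sufficiently large $r_0$. Let $\psi$ be a smooth vacuum metric on $\mathcal K$ that equals $\psi^0$ for $r\ge r_0/2$. Suppose that it is within $\epsilon$ of $\psi^0$ in $C^{s'}$, with $s'$ large and $\epsilon$ small. Then the two Kerr regions*

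$$\{w\ge1,\ r\ge r_0\},\qquad\{w\ge1,\ r_*\le r\le r_0\}$$

*have time-oriented embeddings into the maximal development such that:*

1. *The embeddings agree on $r=r_0$, and their images lie on opposite sides of that hypersurface.*
2. *They map $\{w=1\}$ into the layer $\{0\le w\le3\}$ of $\mathcal K$.*
3. *Both pulled-back metrics are within $C\sqrt\epsilon$ of $\psi^0$ in $C^k$.*

This is a special case of the Main Theorem in Sec. 3.4.3 of [11], extended to all spins as Theorem 1.4 of [14]. The two regions are the exterior and interior regions of those papers, with their principal geodesic coordinates. The interior coordinates are initialized from the exterior ones on $r=r_0$.

The hypothesis there is that the norm of the initial layer be at most the square of the small parameter, which accounts for $\sqrt\epsilon$. In our case that norm is $O(\epsilon)$, since the layer is exactly Kerr outside a compact set. We have discarded the decay in time and absorbed the change of mass and spin into the error.

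Appendix B joins these charts to the evolution coordinates, with the following result.

**Lemma.** *There is $m\ge2$, depending only on $\psi^0$ and the slicing, such that whenever $L\ge t_1+2$ and $\sqrt\epsilon\,L^m$ is sufficiently small, there is a vacuum metric $\hat\psi$ on $\{t_1+1\le t\le L,\ r\ge r_*\}$ with*

$$
\hat\psi=\psi\ \ (t\le t_1+2),\qquad
\hat\psi=\psi^0\ \ (r\ge r_0+L),\qquad
\|\hat\psi-\psi^0\|_{C^7}\le\delta\equiv C\sqrt\epsilon\,L^m.\tag{3.5}
$$

### D. Evolution of the coordinates

The metric $\hat\psi$ need not have the prescribed shift and densitized lapse. We look for coordinates $(\tau,y^i)$ in which it does. In this subsection $N$, $n$, $X=Nn$ and $K$ refer to the level sets of $\tau$ in the metric $\hat\psi$.

The shift condition is

$$X^a\partial_ay^i=-\beta^i(y).\tag{3.6}$$

The lapse condition is $\varphi\equiv\ln N-\sigma\ln g-Q(y)=0$, with $g$ computed in the coordinates $y^i$. Given (3.6), we have

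$$
\begin{aligned}
X(\ln g)&=-2NK+2\partial_i\beta^i,\\
K&=N(\hat\psi^{ab}+n^an^b)\nabla_a\nabla_b\tau,\\
X(\ln N)&=-N^2n^an^b\nabla_a\nabla_b\tau.
\end{aligned}
$$

Hence $X(\varphi)=0$ is equivalent to

$$
\mathcal G^{ab}\nabla_a\nabla_b\tau=f(y),\qquad
\mathcal G^{ab}=N^2\big[c_1^2(\hat\psi^{ab}+n^an^b)-n^an^b\big],\tag{3.7}
$$

where $f=2\sigma\partial_i\beta^i-\beta^i\partial_iQ$. For $t\le t_1+2$, the functions $(\tau,y)=(t,x)$ solve (3.6) and (3.7), with $\varphi=0$. We continue this solution.

Introduce $U=(P_a,Z^i)$, where $P_a=\partial_a(\tau-t)$ and $Z^i=(y^i-x^i)/r$. The equations become

$$
\begin{aligned}
\mathcal G^{ab}\partial_aP_b&=\mathcal G^{ab}\hat\Gamma^c_{ab}(\partial_ct+P_c)+f(x+rZ),\\
X^a(\partial_aP_b-\partial_bP_a)&=0,\\
X^a\partial_aZ^i&=-r^{-1}\big[X^i+\beta^i(x+rZ)+Z^iX(r)\big].
\end{aligned}\tag{3.8}
$$

Multiply the first equation by $-X^b$, and add the second with its index raised by $\mathcal G$. This gives a symmetric system $J^a\partial_aU=\mathcal R$, where

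$$J^a=\mathrm{diag}\big(X^a\mathcal G^{bc}-X^b\mathcal G^{ac}-X^c\mathcal G^{ab},\ X^a\delta_{ij}\big).$$

Conversely, contraction with $(\mathcal G^{-1})_{bc}X^c$ separates the two equations again. The second says that $dP$ is Lie transported along $X$, so $P$ remains a gradient.

In an orthonormal frame with time leg $n$,

$$
U\cdot(\xi_aJ^a)U=N^3\big[\xi_0(P_0^2+c_1^2|\vec P|^2)-2c_1^2P_0\,\vec\xi\cdot\vec P\,\big]+N\xi_0|Z|^2.
$$

This is positive definite if $\xi_0>c_1|\vec\xi|$. Take $\xi=dt$ and $\xi=-dr-\kappa\,dt$, and use (3.3). For small $U$ and small $e\equiv\hat\psi-\psi^0$, we obtain uniformly

$$J^t>0,\qquad-J^i\partial_ir\ge\kappa J^t.\tag{3.9}$$

In particular $r=r_*$ is an outflow boundary. Also $U=0$ for $r\ge r_0+L$, because $e$ vanishes there and nothing propagates outward.

The right sides of (3.8) vanish when $e=U=0$. By (3.2), the Kerr Christoffel symbols, $f$ and $r\,\partial f$ are all $O(1/r)$, while $r\,\partial\beta=O(1)$. Therefore

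$$\mathcal R=r^{-1}G(x)U+\mathcal R',\qquad|\partial^\alpha G|\le C_\alpha r^{-|\alpha|}.\tag{3.10}$$

The remainder $\mathcal R'(x,e,\partial e,U)$ is smooth, has uniformly bounded derivatives, and is $O(|e|+|\partial e|+|U|^2)$.

The factor $1/r$ in (3.10) lets a polynomial weight control all the linear terms. Define

$$\mathcal W(t)=\sum_{|\alpha|\le5}\int_{r\ge r_*}r^q\,\partial^\alpha U\cdot J^t\partial^\alpha U\,d^3x,$$

where $\partial^\alpha$ denotes spatial derivatives. Solve the system for $\partial_tU$, apply $\partial^\alpha$, and integrate by parts. Assuming that $\|U\|_{H^5}$ is small, we find four kinds of terms in $d\mathcal W/dt$.

* The boundary term at $r_*$ is nonpositive, by (3.9).
* Differentiating the weight gives at most $-q\kappa\,\mathcal W_1$. Here $\mathcal W_1$ is $\mathcal W$ with $r^q$ replaced by $r^{q-1}$.
* The terms from $G$, and from derivatives of the background matrices, each carry a factor $O(1/r)$. They contribute at most $C_1\mathcal W_1$, with $C_1$ independent of $q$.
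* Every other term contains $e$ or is at least cubic in $U$. All of them are supported in $r\le CL$. The Sobolev product and commutator estimates bound their sum by
$$CL^q\big(\delta L^{3/2}+\|U\|_{H^5}^2\big)\|U\|_{H^5},$$
where $L^{3/2}$ is the square root of the volume of the support.

Fix $q\ge C_1/\kappa$. Since $\|U\|_{H^5}^2\le C\mathcal W$, we obtain

$$\frac{d}{dt}\sqrt{\mathcal W}\le CL^q\big(\delta L^{3/2}+\mathcal W\big),\qquad\mathcal W(t_1+1)=0.$$

As long as $\mathcal W\le\delta L^{3/2}$, integration gives $\sqrt{\mathcal W}\le C\delta L^{q+5/2}$. This strictly improves the assumed bound when $\delta L^{2q+4}$ is small. By continuity, $U$ then exists up to $t=L$ and satisfies the estimate throughout.

Sobolev embedding, together with (3.8) for the time derivatives, yields

$$\|(\tau,y)-(t,x)\|_{C^3}\le C\delta L^{q+4}.\tag{3.11}$$

Finally, each integral curve of $X$, traced backward, moves to larger $r$ and reaches $t=t_1+1$. Hence $\varphi=0$ everywhere.

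### E. Lifetime

Set $\nu=m+2q+4$. Neither $m$ nor $q$ depends on $R$. For $t_1+2\le L\le1+\epsilon^{-p}$ we have $\sqrt\epsilon\,L^\nu\le C\epsilon^{3/8}$, so all the smallness conditions above hold when $\epsilon$ is small.

By (3.11), the map $(t,x)\mapsto(\tau,y)$ is a diffeomorphism onto its image. The image contains $\{t_1+1\le\tau\le L-1,\ |y|\ge r_e\}$, since $r_e>r_*$. In the new coordinates, $\hat\psi$ is a vacuum metric with exactly the prescribed $Q$ and $\beta^i$. It is within $C\sqrt\epsilon\,L^\nu$ of $\psi^0$ in $C^2$.

Its fields $\tilde u=(g_{ij},K_{ij},\partial_kg_{ij})$ therefore form a $C^1$ solution of the KST system, with all constraints zero and

$$\|\tilde u-u^0\|_{C^1}\le C\sqrt\epsilon\,L^\nu.$$

Moreover $\tilde u=u$ for $t_1+1\le t\le t_1+2$. By uniqueness, $\tilde u=u$ for as long as $u$ exists, and the continuation criterion extends $u$ smoothly to $t=L-1$.

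Taking $L=t+1$ gives part 2 of Theorem 1 for $t\ge t_1+1$, and earlier times are covered by Sec. III B. Part 1 follows from $L=1+\epsilon^{-p}$. Part 3 follows from (3.4) and $u=\tilde u$. This completes the proof. ∎

## IV. Discussion

The KST family contains systems whose nonlinear lifetime near any subextremal Kerr black hole is at least a power of the inverse initial error. Here, adding significant digits to the initial data multiplies the guaranteed lifetime, whereas in the presence of a growing mode it only adds a fixed amount.

Both the constraint estimate and the gauge estimate rest on (3.3). That condition fails outside the horizon when all the nonzero speeds equal the speed of light, as in the runs of [1]. In the Painlevé–Gullstrand slicing it fails at large radius for any positive speeds, because the infall velocity tends to zero. The equations and the slicing have to be chosen together.

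The result has several limitations. We have not computed $p$, and our argument gives a small value. The theorem concerns the continuum equations, with errors in the initial data only and with no artificial outer boundary. We report no simulations, and make no claim that (2.6) outperforms present codes.

We also have not proved an infinite lifetime. After $t_1$ the solution is part of a vacuum spacetime that settles down to Kerr, so only the choice of coordinates can end the evolution. Since the hole can recoil, we expect that an infinite lifetime requires a gauge that follows it.

## Appendix A: Hyperbolicity

Suppose that $AB$ is symmetric and positive definite for the inner product defined by $g_{ij}$. Then

$$|\delta g|^2+|\delta K|^2+\tfrac14\,(A\,\delta d)\cdot(AB)^{-1}(A\,\delta d)$$

is a symmetrizer for (2.2). Indeed, at principal order its $\hat\partial_0$ derivative is $-N\partial^k[\delta K^{ij}(A\,\delta d)_{kij}]$.

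Decompose orthogonally

$$Y_{kij}=\bar Y_{kij}+\big(g_{k(i}\alpha_{j)}-\tfrac13g_{ij}\alpha_k\big)+g_{ij}\omega_k,$$

where both traces of $\bar Y$ vanish. Then $Y^{(1)}=3\omega$ and $Y^{(2)}=\frac53\alpha+\omega$. For the parameters (2.5), both $A$ and $B$ act as the identity on $\bar Y$. On $(\alpha,\omega)$ they act as

$$
A=\begin{pmatrix}-\frac73&1+6\sigma\\0&2\sigma\end{pmatrix},\qquad
B=\begin{pmatrix}1-\frac56\eta&\eta\\0&1\end{pmatrix}.
$$

Their product is $AB=\mathrm{diag}(5\sigma-\frac32,\,2\sigma)$, which is positive for $\sigma>3/10$.

These systems have $c_1=c_3\neq1$ when $\sigma\ne1/2$, a case listed as only weakly hyperbolic in [1]. They lie in the exceptional subcase $4c_2^2=1+3c_1^2$; compare [21].

## Appendix B: Change of coordinates

We prove the Lemma. Put $\delta_0=C\sqrt\epsilon$. Each step below loses a bounded number of derivatives, so we take $k$ in Theorem 2 sufficiently large.

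**1. Joining the two regions.** Construct Gaussian normal coordinates off $r=r_0$, both in Kerr and in the development. Identify them using the common restriction of the two embeddings. This defines a third embedding on a collar of fixed width less than $1/2$, for $w\ge3/2$.

On each side, the geodesic equations and initial normals differ from those of Kerr by $O(\delta_0)$. The transition from the third embedding to the given one is therefore the identity plus $O(\delta_0)$, uniformly in time. Interpolating with a cutoff in $r$ gives a single embedding $\iota$. Its pulled-back metric $\psi'$ satisfies $\psi'-\psi^0=O(\delta_0)$, with derivatives. Outside the collar $\iota$ is unchanged.

**2. Alignment at one point.** Let $x_0$ be an equatorial point with $w=1$ and $r=r_0+1$. By Theorem 2, $\iota(x_0)$ lies in $\mathcal K$. Let $\Phi$ denote $\iota$ expressed in the coordinates of $\mathcal K$, so that $\Phi^*\psi=\psi'$. After composing with the equatorial reflection if necessary, we may assume that $\Phi$ preserves orientation.

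The self-dual Weyl tensor of Kerr has a simple eigenvalue proportional to $M(r-ia\cos\theta)^{-3}$. For a nearby metric this eigenvalue defines a scalar $\varrho$ close to $r-ia\cos\theta$. Its eigenbivector splits the tangent space into a timelike plane and a spacelike plane. Comparing $|\varrho|$ at $x_0$ and $\Phi(x_0)$ shows that both points have large radius, so the same cube root applies at both.

Take $e_1$ along the projection of $\nabla\,\mathrm{Re}\,\varrho$ onto the timelike plane. Let $e_0$ be the future unit vector in that plane orthogonal to $e_1$. If $a\neq0$, take $e_2$ along the projection of $\nabla\,\mathrm{Im}\,\varrho$ onto the spacelike plane, which is nonzero near the equator. Fix $e_3$ by the orientation.

These objects depend smoothly on the metric and its first three derivatives, and $\Phi$ preserves them. Consequently $r$, and also $\theta$ if $a\ne0$, agree at the two points up to $O(\delta_0)$. The differential $d\Phi$ carries the Kerr frame to the Kerr frame with the same accuracy. If $a=0$, the undetermined directions are aligned by a rotation of the sphere.

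After composing $\iota$ with a time translation and a rotational isometry of Kerr, we therefore have

$$|\Phi-\mathrm{id}|+|\partial\Phi-1|\le C\delta_0\tag{B1}$$

at a base point with $-C\delta_0\le w\le3+C\delta_0$. The domain of $\iota$ now contains $\{w\ge4,\ r\ge r_*\}$.

**3. Alignment along a layer.** Since $\Phi$ is an isometry,

$$
\partial_a\partial_b\Phi^c=\Gamma'^d_{ab}\,\partial_d\Phi^c-\Gamma^c_{de}(\Phi)\,\partial_a\Phi^d\partial_b\Phi^e.\tag{B2}
$$

Both connections are within $C\delta_0$ of the Kerr connection. Along any path, (B2) is an ordinary differential equation for $(\Phi,\partial\Phi)$. Integration along paths of bounded length extends (B1) to $\{4\le w\le5,\ r_*\le r\le r_0+1\}$.

Now move outward at fixed $w,\theta,\phi$, and set $b=|\partial\Phi-1|+|\Phi-\mathrm{id}|/r$. While $\Phi$ remains close to the identity, (3.2) and (B2) give

$$\frac{db}{dr}\le\frac{C_2}{r}\,b+C\delta_0,$$

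where $C_2\ge1$ depends only on $\psi^0$ and the slicing. Hence $b\le C\delta_0r^{m-1}$, with $m=C_2+2$.

If $\delta_0L^m$ is small, $\Phi$ stays close to the identity and its image stays inside $\mathcal K$ out to $r=r_0+L$. The integration therefore continues that far. Differentiating (B2) bounds the higher derivatives of $\Phi-\mathrm{id}$ by $C\delta_0L^m$ as well.

Finally, choose a smooth cutoff $\vartheta$ with bounded derivatives, equal to $0$ for $w\le4$ and to $1$ for $w\ge5$. For $w\le5$, define $\hat\psi$ as the pullback of $\psi$ by $\mathrm{id}+\vartheta\,(\Phi-\mathrm{id})$. For $w\ge5$, set $\hat\psi=\psi'$. The two definitions match. The result is the pullback of a vacuum metric by a local diffeomorphism, and it satisfies (3.5). ∎
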